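\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\DF}{\mathrm{DF}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}
\title{On K-moduli of rational elliptic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
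\begin{abstract}
We prove K-semistable reduction for rational elliptic surfaces polarized by the zero section plus $\tau\ge3$ fibers. The limits that we construct form a projective good moduli space of K-polystable surfaces with ample CM line bundle. Its boundary divisor parametrizes non-normal Calabi-Yau fibrations over strictly K-semistable bases.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{K-moduli of Calabi-Yau fibrations}
Odaka's K-moduli conjecture \cite{Od} asks for moduli spaces of K-polystable polarized varieties on which the CM line bundle is ample. For canonically polarized varieties and for Fano varieties these spaces exist and are projective \cite{Ko,LXZ}. Much less is known when the polarization is unrelated to the canonical class.

Hattori \cite{Hat} found a usable criterion for one such class. A klt-trivial fibration over a curve is uniformly K-stable for polarizations close to the fiber class exactly when its log-twisted base is K-stable. Hashizume and Hattori \cite{HH1,HH2} then built moduli spaces of these fibrations, which are not proper in general.

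The known compactifications use other stability conditions. Quasimap spaces \cite{HH2,HM} retain only the base with some extra data, and the spaces of \cite{AB,IZ} come from stable pairs. As Inchiostro and Zhao point out \cite{IZ}, a compactification by K-stability requires limits whose total spaces are K-polystable, and this is hard to verify. Such limits need not be klt, so the criterion of \cite{Hat} does not apply to them. We solve this problem for the example that motivated \cite{Hat}.

\subsection{Degenerations of rational elliptic surfaces}
Let $X\to\PP^1$ be a rational Weierstrass fibration with zero section $S$ and fiber $F$. The class $S+\tau F$ is ample for $\tau>1$. The obvious candidate for a K-moduli space is Miranda's GIT quotient $M^{\rm GIT}$ \cite{Mi1}, and Miranda conjectured that the asymptotic stability of $X$ follows the same pattern as GIT stability \cite{Mi2}.

This candidate fails at one point $\infty\in M^{\rm GIT}$. That point represents the surfaces with a fiber of type $I_N^*$, $N\ge1$, together with a Weierstrass fibration whose general fiber is nodal. Hattori observed that the former are K-unstable for some polarization (see the introduction of \cite{Hat}). We shall see that all of these surfaces are K-unstable for every $\tau$. Thus a family tending to $\infty$ has no K-semistable Weierstrass limit, and new objects are needed.

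\subsection{Main results}
Let $\FF$ be the second Hirzebruch surface, with negative section $\Sigma=\{w=0\}$. We consider the double covers
\begin{equation}\label{eq-X}
\pi\colon X_b=\{z^2=wb\}\to\FF,\qquad b=a_0y^3+a_2y^2w+a_4yw^2+a_6w^3,
\end{equation}
where $a_i$ is a binary form of degree $i$. Each $X_b$ is fibered over $\PP^1$ and has $K_{X_b}=-F$. Put $H=\pi^*\cO(\Sigma)$ and polarize $X_b$ by $\frac12H+\tau F$.

If $a_0\ne0$, then $X_b$ is a Weierstrass fibration and the polarization is $S+\tau F$. If $a_0=0$, then $X_b$ is not normal along $\pi^{-1}(\Sigma)$. For general such $b$ the general fiber is nodal, and the zero section has fallen into the node. Our first result is an explicit criterion.

\begin{main}\label{thmA}
Let $\tau\ge3$ be rational. Then $X_b$ is K-semistable (resp.\ K-stable) if and only if one of the following holds.
\begin{itemize}
\item[(W)] $a_0\neq0$, and $X_b$ is a rational Weierstrass fibration with Du Val singularities whose Kodaira fibers are all reduced or of type $I_0^*$ (resp.\ all reduced).
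\item[(N)] $a_0=0$, the form $a_2$ has two distinct roots, and $a_4^2-4a_2a_6$ vanishes to order at most $4$ (resp.\ at most $3$) at each of them.
\end{itemize}
Moreover, $X_b$ is K-polystable if and only if it is K-stable or, in suitable coordinates, $b=c(y,x_0x_1w)$ for a binary cubic $c$ with distinct roots.
\end{main}

For $\tau\gg0$, the stability of Weierstrass fibrations with reduced fibers and the instability caused by fibers of type $II^*$, $III^*$, $IV^*$ follow from \cite{Hat}. The main new case is (N). There the surface is semi log canonical but not klt, and its base $(\PP^1,\frac12p_0+\frac12p_1)$ is only strictly K-semistable. These surfaces supply all the missing limits.

\begin{main}\label{thmB}
Let $\tau\ge3$ be rational. The pairs $(X_b,H)$ with $X_b$ K-semistable are the points of a smooth Artin stack $\cM$, independent of $\tau$, with the following properties.
\begin{enumerate}
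\item $\cM$ has a normal projective good moduli space $M$ of dimension $8$. Its points correspond to the K-polystable members.
\item The CM line bundle descends to an ample $\mathbb Q$-line bundle on $M$.
\item After a finite base change, every family of K-semistable rational Weierstrass fibrations over a punctured curve has a K-polystable limit in $\cM$.
\item There is a morphism $M\to M^{\rm GIT}$ which is an isomorphism away from $\infty$. Its fiber over $\infty$ is the divisor of surfaces of type {\rm(N)}.
\end{enumerate}
\end{main}

To our knowledge, this is the first compactification of a moduli space of Calabi-Yau fibrations of this kind by K-polystable total spaces. The limits also have an intrinsic characterization, as predicted by Odaka's CM minimization conjecture (see \cite{Hat2}).

\begin{main}\label{thmC}
Let $\tau\ge3$, and let $(\cX,\cL)\to C$ be a polarized family over a smooth projective curve with normal generic fiber. Assume that it is pulled back from $\cM$ near $0\in C$. Let $(\cX',\cL')\to C$ be any flat polarized family isomorphic to it over $C\setminus\{0\}$. Then the CM degree of $\cX'$ is at least that of $\cX$. If $\cX_0$ is K-stable and $\cX'$ is normal, equality holds only when the isomorphism extends over $0$.
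\end{main}

\begin{rem}
The equations \eqref{eq-X} and the idea of a weighted blow-up at $\infty$ are borrowed from Odaka, Spotti and Sun \cite[\S5]{OSS}. They use this modification as an intermediate step for K\"ahler-Einstein del Pezzo surfaces of degree one, which correspond to $\tau=1$. A divisor over $M^{\rm GIT}$ also appears at the last wall of Hattori and Maeda \cite{HM}, whose objects are quasimaps. Our contribution is the K-stability of the polarized surfaces, rather than the birational modification itself.

We do not treat general Calabi-Yau fibrations, nor the stability assertions for $1<\tau<3$. We also do not prove that every abstract K-semistable limit lies in $\cM$. Theorem \ref{thmC} is the uniqueness statement that we obtain.
\end{rem}

\subsection*{Structure of this paper and overview of proof}
Section \ref{sec2} collects preliminaries. We average a test configuration with its image under the covering involution. The result is an invariant filtration, which may not be finitely generated.

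In Section \ref{sec3} we prove two lower bounds for the Donaldson-Futaki invariant of such a filtration. One depends on an auxiliary sublc pair and rests on Castelnuovo's genus bound. The other comes from restricting sections to a line. Both hold level by level, so at each level of the filtration we may use the better one.

In Section \ref{sec4} these bounds reduce K-stability to inequalities for convex functions, in the spirit of \cite{Do}. Section \ref{sec5} constructs the moduli space and proves the main theorems.

\section{Preliminaries}\label{sec2}
We work over $\mathbb C$ and follow \cite{KM} for singularities of pairs.

\subsection{Double covers of $\FF$}
Let $f$ be the fiber class of $\FF\to\PP^1$ and $f_x$ the fiber over $x$. We identify $\PP^1$ with $\Sigma$. The Cox coordinates $x_0,x_1,y,w$ have classes $f,f,\Sigma+2f,\Sigma$. Put
\[
m=2\tau-1,\qquad L=\Sigma+(m+1)f,\qquad \cL=\pi^*L=H+2\tau F .
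\]
Then $L^2=2m$, and $\tau\ge3$ means $m\ge5$. Let $\iota$ be the covering involution and $\Delta=\frac12\dv(wb)$. We have $K_\FF+\Delta\sim_{\mathbb Q}-f$.

Let $\cV=H^0(\FF,3\Sigma+6f)$ be the space of all $b$, and let $U=H^0(\PP^1,\cO(2))$. The group $G=U\rtimes(\mathrm{GL}_2\times\Gm)$ acts on $\cV$ and on the family \eqref{eq-X}. An element $r\in U$ acts by $y\mapsto y+rw$, the group $\mathrm{GL}_2$ acts on $x_0,x_1$, and $t\in\Gm$ scales $y$ and $z$, so that it multiplies $a_{2i}$ by $t^{1-i}$. The system $|-K_{X_b}|$ gives the fibration, and the direct image of $H$ then gives $\pi$. Hence the $G$-orbits are the isomorphism classes of the pairs $(X_b,H)$, and the stabilizers are their automorphism groups.

Let $D$ be the discriminant of the cubic $b$, a binary form of degree $12$. Put
\[
c_4=a_0a_4-\tfrac13a_2^2,\qquad c_6=a_0^2a_6-\tfrac13a_0a_2a_4+\tfrac2{27}a_2^3 .
\]
Then $a_0^2D=-4c_4^3-27c_6^2$. If $a_0=0$, then $D=a_2^2D'$ with $D'=a_4^2-4a_2a_6$.

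\begin{de}\label{de-ss}
For $x\in\PP^1$ put $\mu_x=\min\{\frac12\ord_xc_4,\frac13\ord_xc_6\}-1$. We call $b$ \emph{semistable} (resp.\ \emph{stable}) if $\mu_x\le0$ for all $x$, and $\ord_xD\le6$ (resp.\ $\le5$) whenever $\mu_x=0$. We call $b$ \emph{special} if it is $G$-equivalent to $c(y,x_0x_1w)$ for a binary cubic $c$ with distinct roots.
\end{de}

By the table of Kodaira fibers, the first two notions are exactly the conditions (W) and (N). Special elements are semistable. If $b$ is semistable, then $X_b$ is integral and semi log canonical.

\begin{lem}\label{lem-normal}
Let $\ord$ denote the order at $x_0=0$. After acting by $G$, the following hold.
\begin{enumerate}
\item If $b$ is not semistable, then $(\ord a_2,\ord a_4,\ord a_6)\ge(1,3,4)$, or else $a_0=0$ and $\ord a_2\ge2$.
\item If $b$ is semistable but not stable, then $\ord a_{2i}\ge i$ for all $i$, and the terms of order exactly $i$ form a special element.
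\end{enumerate}
\end{lem}

\begin{proof}
Put an offending point at $x_0=0$. If $a_0\ne0$, arrange $a_2=0$. Then $\ord a_{2i}\ge i$, and the leading terms form a cubic in $y$ and $x_0x_1w$. This cubic has a multiple root if and only if $\ord D\ge7$. In that case, move the root to zero by adding a multiple of $x_0x_1w$ to $y$.

If $a_0=0$ and $a_2$ has distinct roots, take $a_2=x_0x_1$. At the offending point $\ord D'\ge4$, so $x_0\mid a_4$. Using $U$, we get $a_4\in\mathbb Cx_0^4$. Then $\ord a_6=3$ if $\ord D'=4$, and $\ord a_6\ge4$ otherwise.
\end{proof}

\subsection{Nef $b$-divisors on surfaces}
We use the Picard-Manin space of a projective surface \cite{BFJ}. Its elements are the square-summable compatible systems $P=(P_Y)$ of numerical classes on the smooth models $Y$. We have $P\cdot P'=\lim_YP_Y\cdot P'_Y$, and the Hodge index theorem holds. We call $P$ nef, or effective, if each $P_Y$ is. The mobile part of a linear system is a nef class of this kind.

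\begin{lem}\label{lem-RR}
Let $P$ be nef with $P^2>0$. Let $W_k$ be spaces of sections of line bundles of degree $O(k)$, with mobile parts $M_k$. Suppose that $N_k=kP-M_k$ is effective. Then $2\dim W_k\le k^2P^2+O(k)$, where the constant depends only on the degree bound.

If also $2\dim W_k\ge k^2P^2-O(k)$, then $M_k/k\to P$ in norm, and for each smooth model $Y$
\[
2\dim W_k\le k^2P^2-2kP\cdot N_k-kK_Y\cdot P_Y+o(k).
\]
\end{lem}

\begin{proof}
The valuation vectors of $W_k$ for a fixed flag span a convex set of area at most $M_k^2/2$ and perimeter $O(k)$. So $2\dim W_k\le M_k^2+O(k)$. Also
\[
k^2P^2-M_k^2=kP\cdot N_k+M_k\cdot N_k,
\]
and both terms on the right are nonnegative. This proves the first assertion.

Under the second hypothesis both terms are $O(k)$. Hence $P\cdot N_k=O(1)$ and $N_k^2=O(k)$. The Hodge index theorem gives $N_k/k\to0$ and $N_k^2\le O(1)$. Therefore $M_k^2\le k^2P^2-2kP\cdot N_k+O(1)$.

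Choose a model $Y'$ over $Y$ on which $M_k$ is free, and put $\kappa=K_{Y'}\cdot M_k$. Then $\kappa=K_Y\cdot M_k+\sum n_i$, where the integers $n_i\ge0$ are the multiplicities of $M_k$ at the points blown up. Since $n_i\le n_i^2$ and $M_k/k$ converges in norm, we have $\kappa=o(k^2)$. A general $C\in|M_k|$ is thus a smooth irreducible curve whose genus is at least a positive multiple of $k^2$. Riemann-Roch on $C$ gives
\[
2\dim W_k\le M_k^2-\kappa+2+2h^0(C,K_{Y'}|_C).
\]
If the last term is nonzero, add to $K_{Y'}|_C$ a fixed very ample divisor from $Y$. This gives a birationally very ample series on $C$ of degree $n=\kappa+O(k)$ and dimension $r\ge h^0(C,K_{Y'}|_C)-1$. Castelnuovo's bound $g(C)\le n^2/(2(r-1))$ shows that $r=O(1)+o(|\kappa|)$. Finally, $\kappa\ge K_Y\cdot M_k=kK_Y\cdot P_Y+o(k)$.
\end{proof}

\subsection{K-stability and filtrations}
Let $X=X_b$, and let $k$ run over the multiples of a sufficiently divisible integer. The ring $R=\bigoplus R_k$ has pieces
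\[
R_k=H^0(X,k\cL)=H^0(\FF,kL)\oplus zH^0(\FF,kL-2\Sigma-3f),\qquad \dim R_k=2mk^2+k+1 .
\]
A \emph{filtration} means a decreasing, multiplicative, linearly bounded $\mathbb Z$-filtration $\cF$ of $R$. Let $\mathrm{wt}(k)$ be the sum of its weights on $R_k$. Let $T(\cF)$ be the supremum of $\lambda/k$ over all weights $\lambda$ on all $R_k$. Set
\[
E(\cF)=\lim_k\frac{\mathrm{wt}(k)}{k\dim R_k},\qquad
\DF(\cF)=\liminf_k\frac{E(\cF)\,k\dim R_k-\mathrm{wt}(k)}{k^2}.
\]
Ample test configurations correspond to finitely generated filtrations. For these, $\DF$ is $m$ times the usual Donaldson-Futaki invariant \cite{BHJ}.

Any two filtrations have a common diagonal basis of $R_k$, with weights $\lambda_i$ and $\lambda_i'$. They are \emph{equivalent} if $\sum|\lambda_i-\lambda'_i|=o(k^3)$. For test configurations this means that the normalizations agree \cite{BJ}. We call $\cF$ \emph{almost trivial} if it is equivalent to a shift of the trivial filtration, which happens exactly when $E(\cF)=T(\cF)$. We call it \emph{almost product} if, up to shift and scaling, it is equivalent to the weight filtration of a $\Gm$-action on $X$.

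The surface $X$ is \emph{K-semistable} if $\DF\ge0$ for all test configurations. It is \emph{K-stable} (resp.\ \emph{K-polystable}) if, in addition, equality occurs only for almost trivial (resp.\ almost product) ones.

We use the sum of two filtrations, which is a rescaled midpoint of the geodesic of \cite{BLXZ}:
\[
(\cF\boxplus\cF')^\lambda R_k=\sum_{i+j=\lambda}\cF^iR_k\cap\cF'^jR_k .
\]
Its weights are $\lambda_i+\lambda_i'$. In particular, $\cF\boxplus\iota\cF$ is $\iota$-invariant, and
\begin{equation}\label{eq-sym}
\DF(\cF\boxplus\iota\cF)=2\DF(\cF).
\end{equation}

\begin{lem}\label{lem-opp}
Let $b$ be semistable, and let $\cF,\cF'$ be filtrations whose weight functions are polynomial for $k\gg0$. If $\cF\boxplus\cF'$ is almost trivial and $\DF(\cF)+\DF(\cF')=0$, then $\cF$ is almost product.
\end{lem}

\begin{proof}
After a shift, the weights of $\cF\boxplus\cF'$ on $R_k$ are nonpositive integers with sum $O(k)$. Hence
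\[
R'_k=\bigoplus_i\cF^iR_k\cap\cF'^{-i}R_k
\]
has codimension $O(k)$, and these spaces form a bigraded subalgebra of $R$. By dimension, $sR'_k\cap s'R'_k\ne0$ for any nonzero $s,s'\in R_j$ and $k\gg0$. So ratios of elements of $R'$ generate $\mathbb C(X)$, and the second grading defines a birational $\Gm$-action.

This action preserves the mobile part of $R'_k$. By Lemma \ref{lem-RR}, it preserves the class $\cL$ in the Picard-Manin space. It is therefore a regular action on the normalization $X^\nu$. All homogeneous elements of $R'_k$ have the same order along a given non-invariant curve. That order is additive in $k$, so it is zero by the codimension bound. Thus these elements are eigenvectors of a linearization, and $\cF$ agrees on $R'$ with a shift of the weight filtration.

It remains to descend the action to $X$ when $a_0=0$. The conductor $C\subset X^\nu$ is the double cover of $\PP^1$ branched at the roots of $a_2$, and $X$ is obtained by identifying $p$ with $\iota p$ on $C$. Suppose that $C$ is not invariant. Then ratios of homogeneous elements take equal values at $p$ and $\iota p$ for general $p\in C$. They also take equal values at $t\cdot p$ and $t\cdot\iota p$. These are distinct general points of $X$, which is a contradiction. So the action preserves $C$ and $-(K_{X^\nu}+C)=F$. It then commutes with $\iota|_C$, and it descends.
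\end{proof}

\section{Lower bounds for the Donaldson-Futaki invariant}\label{sec3}
In this section $b$ is semistable and $\cF$ is $\iota$-invariant. After a shift, we assume that all weights on $R_k$ are at least $k$. Put $T=T(\cF)$.

\subsection{The $b$-divisors of a filtration}
For $0\le t<T$, write $\cF^{\lceil kt\rceil}R_k=W_k^+(t)\oplus zW_k^-(t)$. The graded series $W_\bullet^+(t)$ contains an ample series \cite{BC}. For a prime divisor $E$ over $\FF$, set
\[
Z_E(t)=\inf\{\ord_E(s)/k : k>0,\ 0\ne s\in W^+_k(t)\}.
\]
This function is convex and nondecreasing, and $Z_E(0)=0$. The classes $L-\sum_{E\subset Y}Z_E(t)E$ define a nef class $P=P(t)$. It is the increasing limit of the normalized mobile parts $P_i$ of $W_k^+(t)$ for $k=i!$. Put
\[
V=P^2,\qquad u=P\cdot f,\qquad\sigma=P\cdot\Sigma .
\]
For $i\ge j$ we have $P^2\ge P_i^2\ge P_i\cdot P_j$, so $P_i^2\to V$. By Fujita approximation \cite{LM}, $V(t)$ is the volume of $W_\bullet^+(t)$. In particular $\sqrt V$ is concave, and $V(0)=2m$.

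If $s\in W_k^-(t)$, then $wbs^2\in W^+_{2k}(t)$. So $\Delta+\dv(s)$ satisfies the same asymptotic vanishing conditions as a member of $W_k^+(t)$. Multiplication by a fixed anti-invariant section shows that $2\dim W_k^-(t)/k^2\to V(t)$ as well. Define
\[
\alpha_k^\pm(t)=\bigl(k^2V(t)-2\dim W_k^\pm(t)\bigr)/k .
\]
These functions are uniformly bounded below by Lemma \ref{lem-RR}. We have $E(\cF)=\frac1{2m}\int_0^TV\,dt$ and
\begin{equation}\label{eq-DF}
\DF(\cF)=\liminf_k\int_0^T\Bigl(\frac{\alpha_k^++\alpha_k^-}2+\frac V{2m}\Bigr)dt .
\end{equation}

We write $\alpha^\pm\succeq\psi$ if $\liminf_k\int_J\alpha_k^\pm\ge\int_J\psi$ for every interval $J\subset[0,T)$. Taking finer and finer partitions, we see that
\begin{equation}\label{eq-max}
\alpha^\pm\succeq\psi\ \text{ and }\ \alpha^\pm\succeq\psi'\quad\Longrightarrow\quad\alpha^\pm\succeq\max\{\psi,\psi'\}.
\end{equation}

Both bounds below use the integrality of vanishing orders. For $a,\delta\ge0$, let $\nu(a,\delta)$ be the distance from $a$ up to the first element of $\delta+\mathbb Z_{\ge0}$ that is at least $a$. If $g\ge0$ is convex and $g(0)=0$, then
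\begin{equation}\label{eq-weak}
\nu(kg(t),\delta)\longrightarrow\tfrac12\mathbf 1_{\{g>0\}}+\delta\,\mathbf 1_{\{g=0\}}\quad\text{weakly}.
\end{equation}
Indeed, $g$ is locally bi-Lipschitz on $\{g>0\}$, and $\nu(\cdot,\delta)$ is eventually periodic with mean $\frac12$.

\subsection{A bound from sublc pairs}
The number $E\cdot P_Y$ decreases as the model $Y$ gets higher. Let $e_E(t)\ge0$ be its limit. If $E$ is exceptional over $\FF$ and $Z_E(t)=0$, then $E\cdot P_Y\le0$, so $e_E(t)=0$. If $N$ is represented on all models by compatible effective divisors with coefficients $N_E$, then
\begin{equation}\label{eq-PN}
P\cdot N\ge\sum_EN_Ee_E .
\end{equation}
For a $\mathbb Q$-divisor $\Theta=\sum\theta_CC$ on $\FF$, put $e(\Theta)=\sum_{Z_C(t)=0}\theta_Ce_C$.

\begin{prop}\label{prop-lc}
If $(\FF,\Theta)$ is sublc, then
\[
\alpha^+\succeq(K_\FF+\Theta)\cdot P-e(\Theta),\qquad
\alpha^-\succeq(K_\FF+\Theta)\cdot P-e(\Theta)+2e(\Delta).
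\]
\end{prop}

\begin{proof}
Replacing $\Theta$ with $(1-\epsilon)\Theta$, we may assume that the pair is subklt. Put $\theta_E=1-A_{(\FF,\Theta)}(E)<1$. Let $\mathcal S$ consist of the components of $\Theta$ and $\Delta$ and all $E$ with $\theta_E>0$. This set is finite \cite[Proposition 2.36]{KM}. Put $\delta_E=0$ in the case of $\alpha^+$, and $\delta_E=\ord_E\Delta$ in the case of $\alpha^-$.

Fix $t$, and let $M_k$ be the mobile part of $W_k^\pm(t)$. Then $kP-M_k$ is effective, with coefficient at least $\nu(kZ_E,\delta_E)$ along $E$. On a model $Y$ containing $\mathcal S$, we have
\[
K_Y\cdot P_Y\ge(K_\FF+\Theta)\cdot P-\sum_{E\in\mathcal S}\theta_E\,E\cdot P_Y .
\]
Apply Lemma \ref{lem-RR} and \eqref{eq-PN} along any subsequence on which $\alpha_k^\pm(t)$ is bounded, and then let $Y$ grow. This gives
\[
\liminf_k\Bigl(\alpha_k^\pm-2\sum_{E\in\mathcal S}\nu(kZ_E,\delta_E)e_E\Bigr)\ge(K_\FF+\Theta)\cdot P-\sum_{E\in\mathcal S}\theta_Ee_E .
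\]
Now use Fatou's lemma and \eqref{eq-weak}. A divisor $E$ contributes $(1-\theta_E)e_E\ge0$ where $Z_E>0$. It contributes $(2\delta_E-\theta_E)e_E$ where $Z_E=0$, and this vanishes if $E$ is exceptional.
\end{proof}

\subsection{A bound from restriction to a line}\label{sec-line}
Put $\ell(h)=(L-h\Sigma)\cdot\Sigma=m-1+2h$. For $x\in\Sigma$, write the Okounkov body of $W^+_\bullet(t)$ for the flag $(\Sigma,x)$ as
\[
\{(h,n): h\in I_t,\ g_x(t,h)\le n\le g_x(t,h)+d(t,h)\},\qquad I_t=[h_0(t),h_1(t)]\subset[0,1].
\]
Its interior slices are the Okounkov bodies of the series cut out on $\Sigma$ by sections of order $kh$ along $\Sigma$ \cite{LM}. Thus $g_x$ is the asymptotic multiplicity of their fixed part at $x$, and $d$ is the asymptotic degree of their moving part. Consequently
\[
d=\ell-g,\quad\text{where } g=\sum_xg_x,\qquad\text{and}\qquad V=2\int_{I_t}d\,dh .
\]
The set $\Omega=\{(t,h):h\in I_t\}$ is convex. Each $g_x$ is convex on $\Omega$ and vanishes at $t=0$ \cite{BC}. Also $h_0=Z_\Sigma$.

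Let $\chi_x$ be the indicator function of $\{g_x>0\}$. Put $\bar u=|I_t|$ and $u_x=\int_{I_t}\chi_x\,dh$. For $i=0,1$, put $d_i(t)=d(t,i)$ if $i\in I_t$, and $d_i(t)=0$ otherwise.

\begin{prop}\label{prop-line}
Suppose that $a_0=0$, and let $p_0,p_1$ be the roots of $a_2$. Then
\[
\alpha^+\succeq-d_0-d_1-2\bar u+\sum_xu_x,\qquad
\alpha^-\succeq d_0+d_1+\sum_{x\ne p_0,p_1}u_x .
\]
\end{prop}

\begin{proof}
Filter $W_k^+(t)$ by the order $j$ of $\dv(s)$ along $\Sigma$, and $W_k^-(t)$ by the order $j$ of $\Delta+\dv(s)$. We have $0\le j\le k$ in the first case and $1\le j\le k-1$ in the second.

Remove $j\Sigma$ and restrict to $\Sigma$. With $h=j/k$, we obtain a $\mathbb Q$-divisor of degree $k\ell(h)$ which dominates $k\sum g_x(t,h)x$. It is the sum of an effective integral divisor and a fixed divisor $\delta$. Here $\delta=0$ in the first case and $\delta=\frac12(p_0+p_1)$ in the second. Hence a nonzero graded piece has dimension at most
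\begin{equation}\label{eq-count}
k\,d(t,h)+1-\sum_x\nu(kg_x(t,h),\delta_x),
\end{equation}
where we may sum over any fixed finite set of points $x$. The expression \eqref{eq-count} can be negative only where $d=O(1/k)$. That region contributes $o(k)$ in what follows.

Integrate over $t\in J$ and sum over $j$. The function $\Phi(h)=\int_Jd(t,h)\,dt$ is continuous, and $\sqrt\Phi$ is concave on its support. So $\Phi$ is absolutely continuous, and the trapezoid rule gives
\[
\sum_j\Phi(j/k)=k\int_0^1\Phi\pm\tfrac12(\Phi(0)+\Phi(1))+o(1),
\]
with the sign of $W_k^\pm$. The constant term of \eqref{eq-count} contributes $k\int_J\bar u+o(k)$. The convergence \eqref{eq-weak} in $t$ is locally uniform in $h$ inside $\{g_x>0\}$ and inside $\{g_x=0\}$. Thus the point $x$ contributes
\[
-k\int_J\bigl(\tfrac12u_x+\delta_x(\bar u-u_x)\bigr)dt+o(k).
\]
Add these terms and let the finite set of points grow.
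\end{proof}

\begin{lem}\label{lem-comp}
We have $\bar u\le u\le1-h_0$ and $\sigma\ge\ell(h_0)-\min_{I_t}g$. Moreover $e(\Sigma)\ge d_0$ and $e(f_x)\ge\bar u-u_x$.
\end{lem}

\begin{proof}
Take a member of $W^+_k(t)$ of order $kh$ along $\Sigma$. Subtract the divisor $k\sum Z_EE$ on $\FF$, and then the remaining multiple of $\Sigma$. This leaves an effective divisor of class $k(P_\FF-(h-h_0)\Sigma)$ which does not contain $\Sigma$. Intersecting with $f$ gives $\bar u\le u$, and $u\le1-h_0$ is clear. Intersecting with $\Sigma$ gives $d(t,h)\le\sigma+2(h-h_0)$, which is the bound for $\sigma$. If $h_0=0$, the same argument on any model $Y$, with $h\to0$, gives $d_0\le e(\Sigma)$.

If $Z_{f_x}(t)>0$, then $u_x=\bar u$ and the last inequality is trivial. Otherwise, let $E$ be the strict transform of $f_x$ on a model $Y$. The sections of $W_k^+(t)$ of order at least $\epsilon k$ along $E$ have codimension at most
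\[
\sum_{i<\epsilon k}\bigl((kP_Y-iE)\cdot E+1\bigr)=k^2\bigl(\epsilon E\cdot P_Y+O(\epsilon^2)\bigr)+O(k).
\]
Their normalized valuation vectors have $n\ge\epsilon$. So the part $\{n<\epsilon\}$ of the Okounkov body has area at most $\epsilon E\cdot P_Y+O(\epsilon^2)$. This area is at least $\epsilon(\bar u-u_x)+o(\epsilon)$. Let $\epsilon\to0$ and let $Y$ grow.
\end{proof}

\section{K-stability of the double covers}\label{sec4}

\subsection{Unstable surfaces}
Give $x_0,x_1,y,w,z$ the weights $\frac\eta2+1,\frac\eta2-1,\epsilon,0,\epsilon$. This defines a rational one-parameter subgroup of $G$. The coefficient of $x_0^jx_1^{2i-j}$ in $a_{2i}$ has weight
\[
i\eta+(1-i)\epsilon+2(j-i).
\]
If all terms of $b$ have nonnegative weight, we obtain a test configuration for $X_b$.

Put $A=\epsilon-\eta$ and $B=\epsilon-\frac32\eta$. Up to a common shift, the monomials of degree $n$ in $y$ have mean weight $nA$ in the invariant part of $R_k$, and $nA+B$ in the anti-invariant part. There are $k(m+1)-2n+1$ of the former for $0\le n\le k$, and $k(m+1)-2n-2$ of the latter for $0\le n\le k-2$. Hence
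\[
\mathrm{wt}(k)=A(m-\tfrac13)k^3+\bigl(A(\tfrac12-m)+Bm\bigr)k^2+O(k),
\]
and
\begin{equation}\label{eq-1ps}
\DF=\frac{m\eta}2+\frac{\eta-\epsilon}{6m}.
\end{equation}

\begin{prop}\label{prop-unst}
If $b$ is not semistable, then $X_b$ is K-unstable for every $m>1$.
\end{prop}

\begin{proof}
In the two cases of Lemma \ref{lem-normal}(1), take $(\eta,\epsilon)=(0,1)$ and $(-2,-8)$ respectively. All terms of $b$ have nonnegative weight, and \eqref{eq-1ps} equals $-\frac1{6m}$ and $\frac1m-m$ respectively.
\end{proof}

\subsection{Weierstrass fibrations with reduced fibers}
We use the invariants $S_L$ and $\delta$ of \cite{BlJ}. Recall that $\delta=\inf_vA(v)/S_L(v)$ is also the limit of the smallest log canonical thresholds of basis type divisors.

\begin{lem}\label{lem-delta}
If $b$ is stable, $a_0\ne0$ and $m\ge5$, then $\delta_{(\FF,\Delta)}(L)>1/m$.
\end{lem}

\begin{proof}
We follow the method of \cite{AZ}. Let $v$ be a divisorial valuation, $p$ a point of its center, and $f_x$ the fiber through $p$. A basis type divisor compatible with $v$ and $f_x$ has the form $(a+o(1))f_x+\Gamma$, where
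\[
a=\frac1{2m}\int_0^1\ell^2\,dh=\frac m2+\frac1{6m}.
\]
The divisor $\Gamma|_{f_x}$ is an average of basis type divisors of the restricted systems. Each of these systems is complete, apart from a fixed part at $\Sigma\cap f_x$. So the multiplicity of $\Gamma|_{f_x}$ at $p$ is at most $a'+o(1)$, where
\[
a'=\frac1m\int_0^1(1-h)\ell\,dh=\frac12-\frac1{6m}\ \ (p\notin\Sigma),\qquad a'=\frac1m\int_0^1h\ell\,dh=\frac12+\frac1{6m}\ \ (p\in\Sigma).
\]
Inversion of adjunction gives $S_L(v)\le(a-a')v(f_x)+a'A_\FF(v)$.

Write $A=A_{(\FF,\Delta)}(v)$. There are three cases.
\begin{itemize}
\item Let $p\in\Sigma$. Then $v(f_x)\le A$ and $A_\FF(v)\le2A$. So $S_L(v)\le(a+a')A$.
\item Let $p\notin\Sigma$ lie in a fiber of type $I_n$. Then $v(f_x)\le A$. Since $n\le9$, the curve $\{b=0\}$ has log canonical threshold at least $\frac{11}{18}$. So $A_\FF(v)\le\frac{11}2A$ and $S_L(v)\le(a+\frac92a')A$.
\item Let $p\notin\Sigma$ lie in a fiber of type $II$, $III$ or $IV$. Then $v(f_x)\le\frac32A$. The curve $\{b=0\}$ has at worst a node or a cusp, so $A_\FF(v)\le\frac52A$ and $S_L(v)\le(\frac32a+a')A$.
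\end{itemize}
All three constants are smaller than $m$ when $m\ge5$.
\end{proof}

\begin{prop}\label{prop-W}
Suppose that $b$ is stable, $a_0\ne0$ and $m\ge5$. Then $\DF(\cF)\ge0$ for every $\iota$-invariant filtration, with equality only if $\cF$ is almost trivial.
\end{prop}

\begin{proof}
Let $\Gamma=\frac1j\dv(s)$, where $s\in H^0(\FF,jL)$ has weight $j\gamma$. For small rational $\epsilon>0$, put $t'=(t-\epsilon\gamma)/(1-\epsilon)$. By multiplicativity,
\[
Z_E(t)\le\epsilon\ord_E\Gamma+(1-\epsilon)Z_E(t').
\]
Apply \eqref{eq-PN} to $N=P(t)-(1-\epsilon)P(t')$ and use the Hodge index theorem. This gives $\epsilon\,e(\Gamma)\le V(t)-(1-\epsilon)\sqrt{V(t)V(t')}$. Hence $e(\Gamma)\le V+\frac12(\gamma-t)V'$ almost everywhere. Since $\gamma\le T$, integration yields
\[
\int_0^Te(\Gamma)\,dt\le\frac32\int_0^TV\,dt-m\gamma .
\]
Now average over a basis of $H^0(\FF,jL)$ compatible with $\cF$. The mean of $\gamma$ tends to $\frac1{2m}\int V$. So the resulting basis type divisor $\Gamma_j$ satisfies $\int e(\Gamma_j)\le\int V+o(1)$.

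By Lemma \ref{lem-delta}, there is a rational $c>1/m$ such that $(\FF,\Delta+c\Gamma_j)$ is lc for $j\gg0$. Proposition \ref{prop-lc} and \eqref{eq-DF} give
\[
\DF(\cF)\ge\int_0^T\Bigl(-u+c(L\cdot P-V)+\frac V{2m}\Bigr)dt .
\]
The class $P/u-L$ is orthogonal to $f$, so its square is nonpositive. As $u\le1$, this gives $L\cdot P\ge mu+V/2$. Therefore
\[
\DF(\cF)\ge\Bigl(c-\frac1m\Bigr)\int_0^T(L\cdot P-V)\,dt .
\]
Finally, $L\cdot P\ge\sqrt{2mV}\ge V$. If $\DF(\cF)=0$, then $V=2m$ on $[0,T)$, that is, $E(\cF)=T$.
\end{proof}

\subsection{Non-normal surfaces}
In this case the $\delta$-invariant is zero, and we combine the two bounds of Section \ref{sec3}.

\begin{prop}\label{prop-N}
Suppose that $b$ is stable, $a_0=0$ and $m\ge3$. Then $\DF(\cF)\ge0$ for every $\iota$-invariant filtration, with equality only if $\cF$ is almost trivial.
\end{prop}

\begin{proof}
\emph{Step 1: a sublc pair.} Write $\Delta=\Sigma+\frac12B$. Then $B\sim2\Sigma+6f$ meets $\Sigma$ transversally at $p_0$ and $p_1$. Put
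\[
n_x=\ord_xD',\qquad\beta_x=\tfrac12\max\{n_x-2,0\},\qquad\Theta=\Sigma+B-\sum_x\beta_xf_x .
\]
We claim that $(\FF,\Theta)$ is sublc. Let $s$ be a local parameter at $x$. If $x\ne p_0,p_1$, a singular point of $B$ on $f_x$ has the form $y^2=s^{n_x}$, and the required inequality is $2+n_x-2n_x+2\beta_x\ge0$. If $x=p_i$, then $n_x\le3$. The curve $B$ is smooth along $f_x$ for $n_x\le1$, and it has nodes for $n_x=2$. For $n_x=3$ it has the form $s(y^2-s)=0$, and $\beta_x=\frac12$ suffices. This proves the claim.

Put $\beta=\sum\beta_x$ and $\beta'=\max\{\beta_{p_0},\beta_{p_1}\}$. Since $\sum n_x=8$,
\begin{equation}\label{eq-beta}
\text{either }\ \beta'=0,\ \beta\le3,\qquad\text{or }\ \beta'=\tfrac12,\ \beta\le2 .
\end{equation}

\emph{Step 2: reduction to convex functions.} Let $\psi=d_0+d_1+\sum_{x\ne p_0,p_1}u_x$, so that $\alpha^-\succeq\psi$. We may assume that $\psi$ is integrable, since otherwise $\DF(\cF)=+\infty$. As $K_\FF+\Sigma+B\sim\Sigma+2f$, Proposition \ref{prop-lc} and Lemma \ref{lem-comp} give
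\[
\alpha^-\succeq\psi':=\sigma+2u+d_0-\sum_x\beta_x(u-\bar u+u_x).
\]
Let $\chi$ be the indicator function of $\{g>0\}$, and put
\[
\lambda=\int_{I_t}\chi\,dh,\qquad\Xi=\tfrac12(\chi_{p_0}+\chi_{p_1}-\chi)+\sum_{x\ne p_0,p_1}\chi_x\ge0 .
\]
We have the pointwise inequality
\[
\sum_{x\ne p_0,p_1}\chi_x+\sum_x\beta_x\chi_x\le8\,\Xi+\beta'\chi .
\]
Indeed, if the first sum equals $n\ge1$, then the left side is at most $n+3\le8(n-\frac12)\le8\,\Xi$. If $n=0$, the inequality is immediate. It follows that
\[
\psi'-\psi\ge\gamma-8\int_{I_t}\Xi\,dh,\qquad\text{where }\ \gamma=\sigma+2u-d_1-\beta(u-\bar u)-\beta'\lambda .
\]
Write $a_+=\max\{a,0\}$. By \eqref{eq-max}, we have $\alpha^-\succeq\psi+\frac14(\gamma-8\int\Xi)_+$. Combine this with the bound for $\alpha^+$ in Proposition \ref{prop-line} and with \eqref{eq-DF}. Since $\int\Xi+\frac18(\gamma-8\int\Xi)_+\ge\frac18\gamma_+$, we obtain
\[
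\DF(\cF)\ge\int_0^T\Bigl(\int_{I_t}\bigl(-1+\tfrac12\chi+\tfrac dm\bigr)dh+\tfrac18\gamma_+\Bigr)dt .
\]

Put $\omega(h)=h(1-h)/(m\ell(h))$, so that $0\le\omega\le\frac1{4m(m-1)}$. We suppress $t$ from the notation and write $g'=\partial g/\partial h$. We have $\frac dm=\frac d\ell+\frac{2h-1}m\cdot\frac d\ell$. Integrating the second term by parts gives
\begin{multline*}
\int_{I_t}\bigl(-1+\tfrac12\chi+\tfrac dm\bigr)dh=\int_{I_t}(1-2\omega)\bigl(\tfrac12\chi-\tfrac g\ell\bigr)dh\\
+\int_{I_t}\omega(\chi-g')\,dh+\omega(h_0)d(h_0)-\omega(h_1)d(h_1).
\end{multline*}
For fixed $h$, the function $g/\ell$ is convex in $t$, starts at $0$, and is at most $1$. Hence $\int(\frac12\chi-\frac g\ell)\,dt\ge0$. We conclude that $\DF(\cF)\ge\int_0^TQ\,dt$, where
\[
Q=\int_{I_t}\omega(\chi-g')\,dh+\omega(h_0)d(h_0)-\omega(h_1)d(h_1)+\tfrac18\gamma_+ .
\]

\emph{Step 3: levels with $h_1=1$.} Here $\omega(h_1)=0$ and $u=\bar u$. Put $\rho=g(1)-\min g$. Lemma \ref{lem-comp} gives $\gamma\ge\rho-\lambda/2$.

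Let $[1-\lambda_2,1]$ be the interval on which $g$ is strictly increasing. The rest of $\{g>0\}$ is an interval of length $\lambda_1=\lambda-\lambda_2$ lying to its left. Assume for the moment that $\lambda_2>0$. Let $\omega^*$ be the largest mean of $\omega$ over an interval $[1-s,1]$ with $s\le\lambda_2$. Since $g'$ is nondecreasing, $\int\omega g'\le\rho\,\omega^*$. We claim that
\begin{equation}\label{eq-2732}
\tfrac12\lambda\,\omega^*\le\tfrac{27}{32}\int_{I_t}\omega\chi\,dh .
\end{equation}

Let $\theta(s)=\frac s2-\frac{s^2}3$ be the mean of $h(1-h)$ on $[1-s,1]$, and let $\theta^*=\max_{s\le\lambda_2}\theta(s)$. Let $c$ be the mean of $1/(m\ell)$ on $[1-\lambda_2,1]$ with weight $h(1-h)$. Since $1/\ell$ is decreasing,
\[
\omega^*\le c\,\theta^*,\qquad\int_{I_t}\omega\chi\,dh\ge c\bigl(\lambda_1\theta(\lambda_1)+\lambda_2\theta(\lambda_2)\bigr).
\]
As $\lambda_1+\lambda_2\le1$, we have the following three cases.
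\begin{itemize}
\item If $\lambda_1\le\lambda_2/2$, then $\theta^*\le\frac98\theta(\lambda_2)$.
\item If $\lambda_2/2\le\lambda_1\le\lambda_2$, then $\theta^*=\theta(\lambda_2)\le2\theta(\lambda_1)$.
\item If $\lambda_1\ge\lambda_2$, then $\theta^*=\theta(\lambda_2)\le\theta(\lambda_1)$.
\end{itemize}
Each case gives \eqref{eq-2732}.

Since $\omega^*\le\frac18$, we have $\rho\,\omega^*\le\frac12\lambda\,\omega^*+\frac18\gamma_+$. Therefore
\begin{equation}\label{eq-Q1}
Q\ge\tfrac5{32}\int_{I_t}\omega\chi\,dh+\omega(h_0)d(h_0).
\end{equation}
This also holds when $\lambda_2=0$, because then $g'\le0$.

\emph{Step 4: levels with $h_1<1$.} These form an interval $J=(t_1,T)$. On $J$ we have $d_1=0$, and Lemma \ref{lem-comp} gives
\[
\int_{I_t}\omega g'\,dh+\omega(h_1)d(h_1)\le\frac{\ell(h_1)-\min g}{4m(m-1)}\le\frac{\sigma+2\bar u}{4m(m-1)} .
\]
Also $u\le1-h_0(t_1)=\bar u(t_1)$ on $J$. Since $\bar u$ is concave and nonnegative, $\int_Ju\le2\int_J\bar u$.

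By \eqref{eq-beta}, either $\gamma\ge\sigma+3\bar u-u$ on $J$, or $\gamma\ge\sigma+\frac32\bar u$ on $J$. In both cases $\int_J\gamma\ge\int_J(\sigma+\bar u)$. Thus
\begin{equation}\label{eq-Q2}
\int_JQ\,dt\ge\Bigl(\frac1{16}-\frac1{4m(m-1)}\Bigr)\int_J(\sigma+2\bar u)\,dt,
\end{equation}
and the constant is positive for $m\ge3$.

Inequalities \eqref{eq-Q1} and \eqref{eq-Q2} give $\DF(\cF)\ge0$. In the case of equality, $J$ is empty and $g=0$. Then $d(h_0)>0$, which forces $h_0=0$. Thus $V=2m$ on $[0,T)$, and $\cF$ is almost trivial.
\end{proof}

\subsection{Surfaces with a $\Gm$-action}
Let $\xi$ be the one-parameter subgroup with $\eta=\epsilon=0$. It fixes $b=c(y,x_0x_1w)$. Up to shift and scaling, it gives $x_0,x_1,y,w,z$ the weights $1,0,1,0,\frac32$.

\begin{prop}\label{prop-sp}
Let $b=c(y,x_0x_1w)$ be special and $m\ge3$. Then $\DF(\cF)\ge0$ for every $\xi$-invariant filtration. Equality implies that $\cF$ is equivalent to a shift of the weight filtration of a real multiple of $\xi$.
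\end{prop}

\begin{proof}
The two summands of $R_k$ have integral and strictly half-integral weights respectively, so $\cF$ is $\iota$-invariant. Put $\zeta=y/(x_0x_1w)$ and $l(p)=\min\{p,1,m+1-p\}$ for $0\le p\le m+1$.

An element of $R_k$ of weight $kp$ is $x_0^{kp}x_1^{k(m+1-p)}w^k$ times $\varphi(\zeta)$ or $c(\zeta,1)^{1/2}\varphi(\zeta)$, where $\varphi$ is a polynomial. In the first case $\deg\varphi\le kl(p)$. In the second case $\deg\varphi\le kl(p)-2$ in the \emph{middle range} $1<p<m$, and $\deg\varphi\le kl(p)-\frac32$ in the two \emph{end ranges}.

Complete the zero divisor of this function of $\zeta$ to a $\mathbb Q$-divisor of degree $kl(p)$ on $\PP^1$ by adding a multiple of $\infty$. The result is an effective integral divisor plus a fixed divisor $\delta$, with $\delta=0$ in the first case. In the second case $\delta_x\le\frac12$ for $x\ne\infty$, and
\[
\deg\delta=2,\ \ \delta_\infty\le1\ \text{ in the middle range},\qquad\deg\delta=\tfrac32,\ \ \delta_\infty\le\tfrac12\ \text{ in the end ranges}.
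\]

As in \S\ref{sec-line}, let $g_x(t,p)$ be the asymptotic fixed multiplicities of the weight spaces of $W^+_\bullet(t)$, and let $d=l-\sum g_x$. Apply the count \eqref{eq-count} to these weight spaces. The trapezoid rule has no end terms now, since $l(0)=l(m+1)=0$. With $\delta$ as in the second case, we obtain
\begin{equation}\label{eq-sp}
\DF(\cF)\ge\iint\Bigl(\frac dm-2+\deg\delta+\sum_x(1-\delta_x)\mathbf 1_{\{g_x>0\}}\Bigr)dt\,dp,
\end{equation}
where the integral is over the region in which $d>0$.

The weight and the degree in $\zeta$ define an Okounkov body of $W_\bullet^+(t)$. It is the set of $(p,n)$ with $\sum_{x\ne\infty}g_x\le n\le l-g_\infty$. Let $\phi(p,n)$ be the supremum of the $t$ for which this body contains $(p,n)$. This is a concave function on the trapezoid $\{0\le n\le l(p)\}$. Put
\[
s(p)=\max_n\phi(p,n)-\phi(p,0),\qquad\bar\phi(n)=\tfrac12\bigl(\phi(n,n)+\phi(m+1-n,n)\bigr).
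\]
The set of $t$ where some $g_x$ with $x\neq\infty$ is positive has length $s(p)$. The set where $g_\infty=0$ has length $\phi(p,l(p))$. So \eqref{eq-sp} implies
\[
\DF(\cF)\ge\frac1m\iint\phi-\int_0^1\bar\phi\,dn+\frac12\int s\,dp .
\]

Let $\Pi_n=[n,m+1-n]$ be the slice at height $n$. Fix $\frac12<n<1$, and put $n'=1-n$ and $\rho=(2n-1)/|\Pi_n|\le1/(m-1)$. By concavity, $\phi(p,n')\ge\phi(p,n)-s(p)$ on $\Pi_n$. Therefore
\[
\int_{\Pi_n}\phi(\cdot,n)+\int_{\Pi_{n'}}\phi(\cdot,n')\ge\int_{\Pi_n}(1+\rho)\phi(\cdot,n)+\int_{\Pi_{n'}}(1-\rho\mathbf 1_{\Pi_n})\phi(\cdot,n')-\rho\int s .
\]
Both densities on the right are positive, symmetric about the midpoint, and of mass $m$. By concavity, the two integrals are at least $m\bar\phi(n)$ and $m\bar\phi(n')$. Integrating over $n$ gives
\[
\DF(\cF)\ge\Bigl(\frac12-\frac1{2m(m-1)}\Bigr)\int s\,dp\ge0 .
\]

Suppose that equality holds. Then $s=0$, so $\phi$ is nonincreasing in $n$. Also $\phi$ is affine on each slice, and $\phi(p,n)=\phi(p,1-n)$ on $\Pi_n$. Hence $\phi$ is an affine function of $p$ alone, which is the last assertion.
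\end{proof}

\section{The moduli space}\label{sec5}

\subsection{Construction}
Let $\cV^{ss}\subset\cV$ be the semistable locus, and put $\cM=[\cV^{ss}/G]$. Let $\cN$ be the space of pairs $(c_4,c_6)$, and let $\cN^{ss}$ be the open set where $\mu_x\le0$ for all $x$. By \cite{Mi1}, $M^{\rm GIT}$ is the good quotient of $\cN^{ss}$ by $\mathrm{GL}_2$. The point $\infty$ is the image of the closed orbit
\[
\mathcal C=\{4c_4^3+27c_6^2=0\}\cap\cN^{ss}=\{(-\tfrac13q^2,\tfrac2{27}q^3): q\text{ a quadratic form with distinct roots}\}.
\]

\begin{prop}\label{prop-GIT}
The stack $\cM$ has a normal projective good moduli space, on which the CM line bundle is ample for $m\ge2$. The closed points of $\cM$ are the stable and the special ones. Every point that is not special has finite stabilizer.
\end{prop}

\begin{proof}
Let $\cV^\circ$ be the set of $b$ with $(c_4,c_6)\in\cN^{ss}$ and $D\ne0$. Put $\mathcal B=[\cV^\circ/(U\rtimes\Gm)]$. We first show that
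\[
\Psi=(c_4,c_6,[D])\colon\mathcal B\to\cN^{ss}\times\PP^{12}
\]
is proper and quasi-finite, and that $\mathcal B$ is Deligne-Mumford.

Away from $\mathcal C$ we can normalize $a_0=1$ and $a_2=0$ in a unique way. So $\mathcal B\to\cN^{ss}$ is an isomorphism there.

Near the point $q=x_0x_1$ of $\mathcal C$, let $\cN'$ be the space of monic cubics with coefficients $(q,q_4,q_6)$, where $q_4\in\langle x_0^4,x_1^4\rangle$. This span is complementary to $x_0x_1U$, so $\cN'\to\cN$ is \'etale at $(x_0x_1,0,0)$. Shrink $\cN'$ so that the map is \'etale with image in $\cN^{ss}$, the span is complementary to $qU$, and the preimage of $\mathcal C$ is $\{q_4=q_6=0\}$.

On the smooth variety $\cV^\circ\times_\cN\cN'$, we have $q=a_2$ along the divisor $a_0=0$. Hence $q-a_2=3a_0r$ for a unique regular $U$-valued function $r$. Acting by $r$, we arrange
\[
(q,q_4,q_6)=(a_2,a_0a_4,a_0^2a_6),\qquad a_4\in\langle x_0^4,x_1^4\rangle .
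\]
On this slice $D\neq0$ is equivalent to $(a_4,a_6)\ne0$. Indeed, if $a_0=0$ and $D'=0$, then $a_2\mid a_4$, so $a_4=0$ and $a_6=0$.

Thus $\mathcal B\times_\cN\cN'$ is the stacky weighted blow-up of $\cN'$ with weight $1$ on $q_4$ and weight $2$ on $q_6$. It is proper over $\cN'$. Its exceptional fibers are weighted projective stacks $\mathcal P(1^2,2^7)$. On them $D'$ has weight two and no base points, so it defines a quasi-finite map. This proves the assertion on $\Psi$.

Let $\PP_\cN$ be the weighted projective space of $\cN$, with $c_4,c_6$ of degrees $2,3$. Polarize $\PP_\cN\times\PP^{12}$ by $\cO(1)\boxtimes\cO(\kappa)$. The Hilbert-Mumford criterion for semistability under $\mathrm{SL}_2$ reads
\[
\mu_x+\kappa(\ord_xD-6)\le0\quad\text{for all }x,
\]
with strict inequality for stability. Either $\mu_x=0$ or $|\mu_x|\ge\frac13$. So for $0<\kappa<\frac1{18}$, this criterion is Definition \ref{de-ss}.

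The coarse space of $\mathcal B$ is finite over $\cN^{ss}\times\PP^{12}$. Therefore $\cM$ has a good moduli space $M$, which is finite over $(\PP_\cN\times\PP^{12})/\!/\mathrm{SL}_2$ \cite{Al}. It is projective, and it is normal because $\cM$ is smooth.

The CM line bundle is defined on all of $[\cV/G]$, so it is given by a rational character of $G$. Its weights are Donaldson-Futaki invariants \cite{FR}, so \eqref{eq-1ps} determines this character. The pullbacks of $\cO(1)$ from $\PP_\cN$ and from $\PP^{12}$ have weights $\eta$ and $6\eta-2\epsilon$. We have
\[
\frac{m\eta}2+\frac{\eta-\epsilon}{6m}=\frac{6m^2-4}{12m}\Bigl(\eta+\frac{6\eta-2\epsilon}{6m^2-4}\Bigr).
\]
Hence the CM line bundle is a positive multiple of the above polarization with $\kappa=1/(6m^2-4)$. This is less than $\frac1{18}$ for $m\ge2$, so the CM line bundle descends to an ample $\mathbb Q$-line bundle.

Stable points are closed and have finite stabilizers. For a special point, $c_4$, $c_6$ and $D$ are multiples of powers of $x_0x_1$. Its image has a closed orbit with one-dimensional stabilizer, and so does the point itself. By Lemma \ref{lem-normal}(2), every other semistable orbit contains a special orbit in its boundary. It is therefore not closed, and its stabilizer is finite.
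\end{proof}

\subsection{Proofs of the main theorems}
We first assemble the results of Section \ref{sec4}.

\begin{thm}\label{thm-fil}
Let $m\ge5$ and let $b$ be semistable. Then $\DF(\cF)\ge0$ for every filtration $\cF$. If $b$ is stable, the weight function is polynomial for $k\gg0$, and $\DF(\cF)=0$, then $\cF$ is almost trivial.
\end{thm}

\begin{proof}
Let $b$ be stable. The inequality follows from \eqref{eq-sym} and Propositions \ref{prop-W} and \ref{prop-N}. In the case of equality, $\cF\boxplus\iota\cF$ is almost trivial. By Lemma \ref{lem-opp}, $\cF$ is almost product. It is almost trivial because the stabilizer of $b$ is finite.

If $b$ is not stable, then $\xi$ degenerates $b$ to a special element $b_0$ by Lemma \ref{lem-normal}(2). The associated graded ring of $R$ is the ring of $X_{b_0}$. The initial terms of $\cF$ form a $\xi$-invariant filtration $\cF_0$ of this ring, with the same weights as $\cF$. So Proposition \ref{prop-sp} applies.
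\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
By Proposition \ref{prop-unst} and Theorem \ref{thm-fil}, $X_b$ is K-semistable exactly when $b$ is semistable, and it is K-stable when $b$ is stable.

Let $b$ be semistable but not stable. By \eqref{eq-1ps}, the filtration $\cF_\xi$ defined by $\xi$ has $\DF=0$, and it is not almost trivial. So $X_b$ is not K-stable. If $b$ is not special, its stabilizer is finite, and $X_b$ is not K-polystable either.

Finally, let $b$ be special and let $\cF$ be a test configuration with $\DF(\cF)=0$. Diagonalize $\cF$ and $\cF_\xi$ simultaneously, with weights $\lambda_i$ and $\xi_i$. Proposition \ref{prop-sp}, applied to $\cF_0$, gives real numbers $c,c'$ with
\[
\sum_i|\lambda_i-c\,\xi_i-c'k|=o(k^3).
\]
The number $c$ is rational, since the Duistermaat-Heckman measure of a test configuration is supported on an interval with rational endpoints \cite{BHJ}. If $c\ge0$, then $\cF$ is equivalent to a shift of $c\cF_\xi$. If $c<0$, rescale so that $\cF$ and $|c|\cF_\xi$ are both integral. Then $\cF\boxplus|c|\cF_\xi$ is almost trivial, and Lemma \ref{lem-opp} applies. In both cases $\cF$ is almost product.
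\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Parts (1) and (2) follow from Theorem \ref{thmA} and Proposition \ref{prop-GIT}, since $\dim\cV-\dim G=16-8$. Part (3) follows from the properness of $M$ and the valuative criterion for good moduli spaces \cite[Theorem A.8]{AHH}, which provides a limit at a closed point.

The forms $(c_4,c_6)$ give the morphism in (4). By \cite{Mi1}, the points of $\cN^{ss}$ not lying over $\infty$ are exactly the semistable surfaces of type (W). So the morphism is an isomorphism away from $\infty$, and its fiber over $\infty$ is the locus $a_0=0$. This is a divisor, because its general point is stable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
We use the filtration attached to two models, as in \cite{BX,Hat2}. Let $\Lambda_k$ and $\Lambda_k'$ be the stalks at $0$ of the direct images of $k\cL$ and $k\cL'$. They are lattices in the same vector space. Let $\varpi$ be a local parameter, and let $\cF^\lambda R_k$ be the image of $\Lambda_k\cap\varpi^\lambda\Lambda_k'$ in $R_k=H^0(\cX_0,k\cL_0)$.

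The weight function of $\cF$ is the degree of the direct image of $k\cL'$ minus that of $k\cL$. It is polynomial for $k\gg0$. By the Knudsen-Mumford expansion, $\DF(\cF)$ is a positive multiple of the CM degree of $\cX'$ minus that of $\cX$. So the inequality follows from Theorem \ref{thm-fil}.

Suppose that equality holds and $\cX_0$ is K-stable. Then $\cF$ is almost trivial. After twisting $\cL'$ by a rational multiple of the central fiber, we have $E(\cF)=T(\cF)=0$. Hence $\Lambda_k'\subset\Lambda_k$ and $\cL^3=\cL'^3$.

On a common resolution, $\cL-\cL'$ is thus an effective $\mathbb Q$-divisor $N$ supported over $0$, and
\[
N\cdot(\cL^2+\cL\cdot\cL'+\cL'^2)=0 .
\]
All three terms are nonnegative, so $N\cdot\cL'^2=0$. This means that $N$ is exceptional over $\cX'$. It is also nef over $\cX'$, so $N=0$ by the negativity lemma. Near $0$ both families are normal, and both are the relative ample model of the same divisor. Hence the isomorphism extends.
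\end{proof}

\end{document}
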